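\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\qed\par\medskip}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\nz}{\setminus\{0\}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\kx}{k[{\bf x}]}

\begin{document}
\title{The Shestakov-Umirbaev inequality over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\kx=k[x_1,\ldots,x_n]$ be a polynomial ring over a field $k$ of characteristic $p\geq0$, equipped with a weighted degree. When $g\in\kx$ is substituted into $\Phi=\sum_i\phi_iy^i\in\kx[y]$, the degree of $\Phi(g)$ may fall below
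$$\deg^g\Phi:=\max_i\deg(\phi_ig^i).$$
Shestakov-Umirbaev~\cite{SU1} found a bound for this fall, and Kuroda~\cite{K07} gave it the following form. Suppose that each $\phi_i$ lies in $k[f_1,\ldots,f_r]$, and that $\omega=df_1\wedge\cdots\wedge df_r$ satisfies $\omega\wedge dg\neq0$. Put
$$\Lambda=\deg\omega+\deg g-\deg(\omega\wedge dg),\qquad \nabla=\sum_{i=1}^r\deg f_i-\deg\omega .$$
Both are nonnegative. Let $m$ be the multiplicity of the initial form of $g$ as a root of the initial form of $\Phi$. For $p=0$, \cite[Theorem 2.1]{K07} asserts that
\begin{equation}\label{eq:K07}
\deg\Phi(g)\geq\deg^g\Phi-m\Lambda .
\end{equation}
Related estimates are due to V\'en\'ereau~\cite{Ven} and Makar-Limanov--Yu~\cite{MY}. The case $p>0$ was treated only recently, again by Kuroda~\cite{K26}, who proved for positive weights that
\begin{equation}\label{eq:K26}
\deg\Phi(g)\geq\deg^g\Phi-m\Lambda-v_p(m!)(\Lambda+\nabla).
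\end{equation}
Here, $v_p(m!)=\lfloor m/p\rfloor+\lfloor m/p^2\rfloor+\cdots$.

These inequalities arose in the study of automorphisms of $\kx$. An automorphism is {\it tame} if it is a composite of automorphisms each of which fixes all but one of the variables, and is {\it wild} otherwise. There is no wild automorphism for $n=2$, by Jung~\cite{Jung} and van der Kulk~\cite{Kulk}. For $n=3$, Nagata~\cite{Nagata} proposed the candidate
\begin{equation}\label{eq:nagata}
\bigl(x_1-2(x_1x_3+x_2^2)x_2-(x_1x_3+x_2^2)^2x_3,\ x_2+(x_1x_3+x_2^2)x_3,\ x_3\bigr).
\end{equation}
Its wildness was established by Shestakov-Umirbaev~\cite{SU2} for $p=0$, and by Kuroda~\cite{K26} for $p\geq7$.

Our main purpose is to find the optimal form of (\ref{eq:K07}) and (\ref{eq:K26}), and to extend it to several variables. We show that
\begin{equation}\label{eq:new}
\deg\Phi(g)\geq\deg^g\Phi-m\Lambda-\lfloor m/p\rfloor\nabla ,
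\end{equation}
and that equality occurs for every $p>0$, $m\geq0$, $\Lambda>0$ and $\nabla\geq0$. This is deduced from an inequality for $\Phi(g_1,\ldots,g_s)$, valid over every field, in which the reciprocal of a log canonical threshold takes the place of $m$.

Both inequalities are proved in Section~\ref{sect:main} (Theorem~\ref{thm:main}). Section~\ref{sect:SU} extends the estimate of Makar-Limanov--Yu to any number of polynomials and any characteristic. In Section~\ref{sect:auto}, we use this to remove the hypotheses on the characteristic and on the transcendence degree from \cite[Theorem 4.3]{K07}. It follows that almost no $n$-tuple of positive integers is the multidegree of an automorphism. In Section~\ref{sect:nagata}, we prove a degree inequality for tame automorphisms, which shows that (\ref{eq:nagata}) is wild over every field. This includes the remaining cases $p=2,3,5$.

We point out that Section~\ref{sect:nagata} uses neither (\ref{eq:new}) nor the reductions of Shestakov-Umirbaev. In particular, we do not claim that the reduction criterion of \cite{K26} holds for $p=2,3,5$.

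\section{Differentials and jets}\label{sect:main}

We begin with notation, most of which is taken from \cite{K07}. Let $\Gamma$ be a totally ordered additive group, regarded as a subgroup of $\Q\otimes\Gamma$, and let $\w=(w_1,\ldots,w_n)\in\Gamma^n$. We write $\deg u$ for the $\w$-degree of $u\in\kx$, and $u^{\w}$ for its initial form, i.e., its homogeneous component of highest degree. The degree extends to $k(\x)$. The degree of a differential form $\sum_Iu_I\,dx_{i_1}\wedge\cdots\wedge dx_{i_r}$, where $I=\{i_1<\cdots<i_r\}$, is the maximum of $\deg u_I+\sum_{i\in I}w_i$.

For $\f=(f_1,\ldots,f_r)\in\kx^r$, put $d\f=df_1\wedge\cdots\wedge df_r$ and $\f^{\w}=(f_1^{\w},\ldots,f_r^{\w})$. If $d\f\neq0$, then the $f_i$ are algebraically independent, and we set
$$\nabla(\f)=\sum_{i=1}^r\deg f_i-\deg d\f .$$
This is the parachute of \cite{Ven}. We have $\nabla(\f)\geq0$, with equality if and only if $d(\f^{\w})\neq0$. When $r=0$, we understand $d\f=1$ and $\nabla(\f)=0$.

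Let $\g=(g_1,\ldots,g_s)$ be a tuple of nonzero polynomials, and let $\Phi\in\kx[y_1,\ldots,y_s]\nz$. Giving $y_j$ the weight $\deg g_j$, we denote the degree of $\Phi$ by $\deg^{\g}\Phi$ and its initial form by $\Phi^{\w,\g}$. Then $\deg\Phi(\g)\leq\deg^{\g}\Phi$. Equality holds exactly when $\Phi^{\w,\g}(\g^{\w})\neq0$, and this element is then $\Phi(\g)^{\w}$.

Next, we measure the vanishing of $\Phi^{\w,\g}$ at $\g^{\w}$. Let $E$ be an algebraic closure of $k(\x)$, and put $R_e=E[z]/(z^e)$. For $H\in E[y_1,\ldots,y_s]\nz$ and $a\in E^s$ with $H(a)=0$, let $c_e$ be the codimension of
\begin{equation}\label{eq:jets}
\{\gamma\in R_e^s\mid\gamma(0)=a,\ H(\gamma)=0\}
\end{equation}
in the affine space $R_e^s=E^{se}$. We define $\lambda(H,a)=\sup_{e\geq1}e/c_e$, and set $\lambda(H,a)=0$ if $H(a)\neq0$. This is Musta\c t\u a's expression for the reciprocal of the log canonical threshold of $H$ at $a$ (see \cite{Mus}, and \cite{Zhu} for $p>0$). We use only the definition and the following known fact.

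\begin{lem}\label{lem:mult}
If $H$ has multiplicity $m$ at $a$, then $\lambda(H,a)\leq m$. Equality holds if $s=1$.
\end{lem}
\begin{pf}
Assume $m\geq1$, and take a line through $a$ on which $H$ vanishes at $a$ to order $m$. The jets contained in this line form an affine subspace of $R_e^s$, in which (\ref{eq:jets}) has codimension $\lceil e/m\rceil$. Every component of (\ref{eq:jets}) meets this subspace, since it is stable under $\gamma(z)\mapsto\gamma(tz)$ for $t\in E$. Hence $c_e\geq\lceil e/m\rceil$, with equality if $s=1$.
\end{pf}

Here is our main theorem. The terms containing $1/p$ are to be read as zero when $p=0$.

\begin{thm}\label{thm:main}
Let $k$ be any field and $\w\in\Gamma^n$. Let $\f\in\kx^r$ and $\g\in\kx^s$ satisfy $d\f\wedge d\g\neq0$, where $r\geq0$ and $s\geq1$, and put
$$\Lambda=\deg d\f+\sum_{j=1}^s\deg g_j-\deg(d\f\wedge d\g).$$
Let $\Phi\in\kx[y_1,\ldots,y_s]\nz$ have coefficients algebraic over $k(\f)$.

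{\rm (i)} For each rational number $\rho\geq\lambda(\Phi^{\w,\g},\g^{\w})$, we have
$$\deg\Phi(\g)\geq\deg^{\g}\Phi-\rho\left(\Lambda+\frac{\nabla(\f)}p\right).$$

{\rm (ii)} If $\g=(g)$, and $m$ is the multiplicity of $g^{\w}$ as a root of $\Phi^{\w,g}$, then
$$\deg\Phi(g)\geq\deg^g\Phi-m\Lambda-\lfloor m/p\rfloor\nabla(\f).$$
\end{thm}

For $p=0$, the number $m$ equals $m_{\w}^g(\Phi)$ of \cite{K07} by \cite[Lemma 3.1]{K07}, so (ii) contains (\ref{eq:K07}). For $p>0$, (ii) implies (\ref{eq:K26}). It is strictly stronger if $m\geq p$ and $\Lambda>0$, and also if $m\geq p^2$ and $\nabla(\f)>0$.

No further improvement in terms of $m$, $\Lambda$ and $\nabla(\f)$ is possible when $\Lambda>0$. Indeed, let $p>0$, $a>0$ and $b\geq0$. Choose positive weights with $w_1-w_2=a$ and $pw_2-w_3=b$. For $m=pl+j$ with $0\leq j<p$, put
$$\f=(x_1,x_2^p+x_3),\qquad g=x_1+x_2,\qquad \Phi=(y-f_1)^j\bigl(f_2-(y-f_1)^p\bigr)^l .$$
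Then $\Lambda=a$, $\nabla(\f)=b$, $\Phi^{\w,g}=\pm(y-x_1)^m$ and $\Phi(g)=x_2^jx_3^l$. The degree falls by $mw_1-jw_2-lw_3=ma+lb$, so equality holds in (ii).

Equality also occurs in (i) for each $s$ and $p$. Take $n=s+1$, $\w=(1,\ldots,1,2)$, $\f=(x_n)$, $g_j=x_j+x_n$ and $\Phi=\prod_j(y_j-x_n)$. The degree falls by $s=\Lambda$, and $\nabla(\f)=0$. Here $c_e=\max\{e,s\}$, so $\lambda=1$ although the multiplicity is $s$.

For the proof, we may extend $k$ to its algebraic closure. The next standard remark allows us to assume also that $\w\in\Z^n$, since only finitely many comparisons of degrees are involved.

\begin{lem}\label{lem:Z}
For a finite set $S\subset\Q^n$, there exists $\w'\in\Z^n$ such that $a\cdot\w'$ and $a\cdot\w$ have the same sign for each $a\in S$.
\end{lem}
\begin{pf}
We may assume $S=-S$. If there is no such $\w'$, then Farkas' lemma gives a nontrivial nonnegative rational combination of the $a\in S$ with $a\cdot\w>0$ lying in the span of those with $a\cdot\w=0$. Pairing it with $\w$ gives a contradiction.
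\end{pf}

\begin{lem}\label{lem:h}
Assume that $k$ is perfect, $\w\in\Z^n$ and $d\f\neq0$. Put $C=k$ if $p=0$, and $C=k[x_1^p,\ldots,x_n^p]$ if $p>0$. Then there exists $\h\in C[\f]^r$ with $d\h\neq0$ and $\nabla(\h)=0$. If $p>0$, we can moreover write
\begin{equation}\label{eq:fh}
f_i=\sum_{\alpha\in\{0,\ldots,p-1\}^r}a_{i,\alpha}\h^{\alpha},\qquad a_{i,\alpha}\in k(\x)^p,\quad\deg(a_{i,\alpha}\h^\alpha)\leq\deg f_i .
\end{equation}
\end{lem}
\begin{pf}
Choose $\h\in C[\f]^r$ with $d\h\neq0$ and $\nabla(\h)$ least. Suppose that $\nabla(\h)>0$, i.e., $d(\h^{\w})=0$. Then $Q(\h^{\w})=0$ for some nonzero $Q\in C[y_1,\ldots,y_r]$, of degree less than $p$ in each $y_i$ if $p>0$. Take such a $Q$ of least total degree in the $y_i$. We may assume $Q=Q^{\w,\h}$. Some partial derivative $Q_i=\partial Q/\partial y_i$ is nonzero, and $Q_i(\h^{\w})\neq0$ by minimality. Thus $\deg Q_i(\h)=\deg^{\h}Q-\deg h_i$. Replacing $h_i$ by $Q(\h)$ multiplies $d\h$ by $Q_i(\h)$, and so lowers $\nabla(\h)$ by $\deg^{\h}Q-\deg Q(\h)>0$. This is a contradiction.

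If $p>0$, then $\f$ and $\h$ are both $p$-independent, so $k(\x)^p(\f)=k(\x)^p(\h)$. This gives the expansion in (\ref{eq:fh}). As $\h^{\w}$ is also $p$-independent, the initial forms of its terms cannot cancel.
\end{pf}

Let us prove Theorem~\ref{thm:main}(i). Assume that $k$ is algebraically closed and $\w\in\Z^n$. Note that $\Phi(\g)\neq0$, since $\g$ is algebraically independent over $k(\f)$. Put
$$e=\deg^{\g}\Phi-\deg\Phi(\g),\qquad\kappa=\Lambda+\nabla(\f)/p .$$
We may assume $e>0$. Let $c_e$ be defined by (\ref{eq:jets}) for $H=\Phi^{\w,\g}$ and $a=\g^{\w}$. It suffices to show that
\begin{equation}\label{eq:goal}
c_e\leq\kappa+s,
\end{equation}
under the assumption that $\w\in p\Z^n$ if $p>0$. Indeed, applying this to $l\w$ gives $le\leq\rho(l\kappa+s)$ for arbitrarily large $l$, whence $e\leq\rho\kappa$.

For $u\in k(\x)\nz$, put $u^*(\x,z)=z^{\deg u}u(z^{-w_1}x_1,\ldots,z^{-w_n}x_n)$. If $u\in\kx$, then $u^*\in\kx[z]$ and $u^*(\x,0)=u^{\w}$. Define $\Phi^*(\x,y,z)$ in the same way, with $y_j$ of weight $\deg g_j$. Then
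\begin{equation}\label{eq:star}
\Phi^*(\x,y,0)=\Phi^{\w,\g},\qquad\Phi^*(\x,\g^*,z)=z^e\,\Phi(\g)^* .
\end{equation}
For a tuple ${\bf u}$ with $d{\bf u}\neq0$, the least $z$-order of a maximal minor of $\partial{\bf u}^*/\partial\x$ is $\nabla({\bf u})$.

Take $\h$ as in Lemma~\ref{lem:h}. Since $d\h$ is a multiple of $d\f$ and $\nabla(\h)=0$, we have $\nabla(\h,\g)=\Lambda$. Choose a set $I$ of $r+s$ indices for which the minor of $\partial(\h^*,\g^*)/\partial\x$ has order $\Lambda$. Fix a large integer $N$, divisible by $p$ if $p>0$. Regarding $\x$ as a point of $E^n$, we set
$$T=\{\xi\in R_N^n\mid\xi(0)=\x,\ \xi_i=x_i\text{ for }i\notin I\},\qquad J_N=\{\gamma\in R_N^s\mid\gamma(0)=\g^{\w}\}.$$
These are affine spaces of dimensions $(r+s)(N-1)$ and $s(N-1)$. For each $1\leq i\leq r$ and $0<j<N$, we impose one equation on $\xi\in T$, namely the vanishing of the coefficient of $z^j$ in
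$$
\begin{cases}
f_i^*(\xi,z)-f_i^*(\x,z)&\text{if $p>0$ and $p\mid j$},\\
h_i^*(\xi,z)-h_i^*(\x,z)&\text{otherwise}.
\end{cases}
$$
Let $Z$ be an irreducible component of the solution set which contains the constant jet $\x$. Then $\dim Z\geq s(N-1)$.

If $p=0$, then $\h^*(\xi,z)=\h^*(\x,z)$ on $Z$. If $p>0$, then we claim that
\begin{equation}\label{eq:fconst}
\f^*(\xi,z)=\f^*(\x,z)\qquad(\xi\in Z).
\end{equation}
Let $R'=E[z^p]/(z^N)\subset R_N$. Since $\w\in p\Z^n$, each $u^*$ involves $z$ only through $z^p$. Hence the equations for $\h$ say that $h_i^*(\xi,z)\in R'$. By (\ref{eq:fh}),
\begin{equation}\label{eq:fhstar}
f_i^*=\sum_\alpha z^{b_{i,\alpha}}a_{i,\alpha}^*(\h^*)^\alpha,\qquad b_{i,\alpha}\in p\Z_{\geq0},
\end{equation}
where zero terms are omitted. Here $a_{i,\alpha}^*$ is a quotient of polynomials in $x_1^p,\ldots,x_n^p,z^p$ whose denominator takes a unit value at $\xi$. Thus $f_i^*(\xi,z)\in R'$, and the equations for $\f$ give (\ref{eq:fconst}).

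Now consider the morphism $G:Z\ni\xi\mapsto\g^*(\xi,z)\in J_N$. We show that its fiber through $\x$ has dimension at most $\kappa$ at $\x$. Let $M_{\f}$, $M_{\h}$ and $M_{\g}$ be the Jacobian matrices of $\f^*$, $\h^*$ and $\g^*$ with respect to $(x_i)_{i\in I}$. By the Smith normal form over $E[[z]]$,
\begin{equation}\label{eq:smith}
\dim_E\{v\in R_N^{r+s}\mid M_{\h}v=0,\ M_{\g}v=0\}\leq\Lambda .
\end{equation}
This bounds the tangent space of the fiber if $p=0$. If $p>0$, differentiating (\ref{eq:fhstar}) gives $\partial\f^*/\partial\x=B\,\partial\h^*/\partial\x$ for a square matrix $B$ over $E[[z^p]]$. Comparing minors, we get $\ord_z\det B=\nabla(\f)$. A tangent vector $v$ of the fiber satisfies
$$M_{\h}v\in(R')^r,\qquad BM_{\h}v=M_{\f}v=0,\qquad M_{\g}v=0 .$$
The kernel of $B$ on $(R')^r$ has dimension at most $\nabla(\f)/p$, by the Smith normal form over $E[[z^p]]$. Together with (\ref{eq:smith}), this gives the bound $\kappa$. Consequently, $G(Z)$ has codimension at most $\kappa$ in $J_N$. The same is true of its image under the truncation $J_N\to J_e$.

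Next, let $\phi$ be a nonzero coefficient of $\Phi$. We claim that
\begin{equation}\label{eq:phiconst}
\phi^*(\xi,z)\equiv\phi^*(\x,z)\pmod{z^e}\qquad(\xi\in Z).
\end{equation}
Put ${\bf u}=\h$ if $p=0$, and ${\bf u}=\f$ if $p>0$. In both cases, ${\bf u}^*(\xi,z)$ is constant on $Z$, and $\phi$ is algebraic over $k({\bf u})$. An algebraic relation between ${\bf u}$ and $\phi$ therefore yields a nonzero polynomial $P$ in one variable over $E[z]$, independent of $N$, such that $P(\phi^*(\xi,z))=0$ in $R_N$ for all $\xi\in Z$. If $N$ is large, each $\tau\in E[[z]]$ with $\ord_zP(\tau)\geq N$ satisfies $\ord_z(\tau-\theta)\geq e$ for a root $\theta$ of $P$ in an algebraic closure of $E((z))$. So $\phi^*(\xi,z)$ takes finitely many values modulo $z^e$. Since $Z$ is irreducible, (\ref{eq:phiconst}) follows.

By (\ref{eq:star}) and (\ref{eq:phiconst}), the image of $G(Z)$ in $J_e$ lies in
$$\{\gamma\in J_e\mid\Phi^*(\x,\gamma,z)=0\text{ in }R_e\}.$$
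This set thus has a component $V$ of codimension at most $\kappa$. We degenerate $V$ as in the semicontinuity argument of \cite{Mus}. The closure $W$ of $\{(\gamma(tz),t)\mid\gamma\in V,\ t\in E\}$ in $J_e\times E$ is irreducible of dimension $\dim V+1$, and each $(\gamma,t)\in W$ satisfies $\Phi^*(\x,\gamma,tz)=0$. The intersection of $W$ with $t=0$ is nonempty, so it has dimension at least $\dim V$. It is contained in (\ref{eq:jets}) by (\ref{eq:star}). As $J_e$ has codimension $s$ in $R_e^s$, we obtain (\ref{eq:goal}). This proves (i).

If $p=0$ or $p\mid m$, then (ii) follows from (i) and Lemma~\ref{lem:mult}. Otherwise, we use the induction step of \cite{K07}. Since $p\nmid m$, the polynomial $\partial_y(\Phi^{\w,g})$ is nonzero and has $g^{\w}$ as a root of multiplicity $m-1$. It is the initial form of $\partial_y\Phi$, and $\deg^g\partial_y\Phi=\deg^g\Phi-\deg g$. Each coefficient $\phi$ of $\Phi$ satisfies $d\f\wedge d\phi=0$, so $d\f\wedge d(\Phi(g))=(\partial_y\Phi)(g)\,d\f\wedge dg$. Taking degrees, we get
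$$\deg^g\Phi-\deg\Phi(g)\leq\deg^g\partial_y\Phi-\deg(\partial_y\Phi)(g)+\Lambda .$$
Since $\lfloor(m-1)/p\rfloor=\lfloor m/p\rfloor$, (ii) follows by induction on $m$. This completes the proof of Theorem~\ref{thm:main}.

\section{The inequality for several polynomials}\label{sect:SU}

In this section, we bound $\deg\Phi(\f)$ without reference to the singularities of $\Phi$. Let $\w\in(\Gamma_{\geq0})^n$, and let $\f\in\kx^r$ be such that $d\f\neq0$ and $f_1^{\w},\ldots,f_r^{\w}$ are algebraically dependent. We define
$$\delta(\f)=\min\{\deg^{\f}Q\mid Q\in k[y_1,\ldots,y_r]\nz,\ Q(\f^{\w})=0\}.$$
The minimum exists, being the least degree in any finite set of nonzero homogeneous generators of the ideal of relations. This ideal need not be principal.

\begin{thm}\label{thm:MY}
If $\w\in(\Z_{\geq0})^n$, then each $\Phi\in k[y_1,\ldots,y_r]\nz$ satisfies
$$\delta(\f)\bigl(\deg^{\f}\Phi-\deg\Phi(\f)\bigr)\leq\nabla(\f)\deg^{\f}\Phi .$$
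\end{thm}

If $r=2$ and both degrees are positive, then $\delta(\f)=\lcm(\deg f_1,\deg f_2)$. For $p=0$, this case is the estimate of Makar-Limanov--Yu~\cite{MY}. Our proof borrows from \cite{BMS} the idea of bounding the degrees of Frobenius roots.

\medskip
\begin{pf}
Put $D=\deg^{\f}\Phi$, $\delta=\delta(\f)$ and $\nabla=\nabla(\f)$. We may assume $D>0$ and $\delta>0$.

First, let $p>0$. We may assume that $k$ is perfect. Choose a term of $d\f$ of highest degree, and append to $\f$ the variables $x_j$ for which $dx_j$ does not occur in it. This gives a $p$-basis ${\bf t}=(t_1,\ldots,t_n)$ of $k(\x)$ with $\nabla({\bf t})=\nabla$. Let $q=p^j$. Recall that the $j$-th iterate of the Cartier operator~\cite{Cartier} on $n$-forms is given by
$${\cal C}\Bigl(\sum_{0\leq\alpha_i<q}u_\alpha^q\,{\bf t}^\alpha\,\frac{d{\bf t}}{t_1\cdots t_n}\Bigr)=u_0\,\frac{d{\bf t}}{t_1\cdots t_n}\qquad(u_\alpha\in k(\x)),$$
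and does not depend on the $p$-basis. Computing with the $p$-basis $\x$, after clearing denominators by a $q$-th power, we see that $q\deg{\cal C}(\eta)\leq\deg\eta$ for every $n$-form $\eta$.

Let $l$ be the largest integer with $lD<q\delta$. Write $\Phi^l=\sum_{0\leq\alpha_i<q}\Psi_\alpha^qy^\alpha$, and choose $\alpha$ with $\deg^{\f}(\Psi_\alpha^qy^\alpha)=lD$. Then $\deg^{\f}\Psi_\alpha<\delta$, so $\deg\Psi_\alpha(\f)=\deg^{\f}\Psi_\alpha$. The form $\eta_0=d{\bf t}/(t_1\cdots t_n)$ has degree $-\nabla$, and ${\cal C}(\Phi(\f)^l\f^{-\alpha}\eta_0)=\Psi_\alpha(\f)\eta_0$. Therefore,
$$q(\deg^{\f}\Psi_\alpha-\nabla)\leq l\deg\Phi(\f)-\deg\f^\alpha-\nabla,$$
that is, $l(D-\deg\Phi(\f))\leq(q-1)\nabla$. Since $l/q\to\delta/D$ as $q\to\infty$, the assertion follows.

Next, let $p=0$. Let ${\cal G}$ be the reduced Gr\"obner basis of the ideal generated by the $y_i-f_i^{\w}$, for an order eliminating $\x$. Choose a finitely generated subring $R$ of $k$ over which all the data are defined, and over which ${\cal G}$ and the $y_i-f_i^{\w}$ generate the same ideal. We may assume that the nonzero coefficients of $\f$, $d\f$, $\Phi$ and $\Phi(\f)$ are units of $R$. Modulo a maximal ideal of $R$, the monic basis ${\cal G}$ remains a Gr\"obner basis. Hence $\delta$ is unchanged, and so are $D$, $\nabla$ and $\deg\Phi(\f)$. The residue field is finite, so the first case applies.
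\end{pf}

\begin{cor}\label{cor:gap}
Let $\w\in(\Gamma_{\geq0})^n$ and $\Phi\in k[y_1,\ldots,y_r]\nz$. If $\deg\Phi(\f)<\deg^{\f}\Phi$, then $\deg\Phi(\f)\geq\delta(\f)-\nabla(\f)$.
\end{cor}
\begin{pf}
We may assume $\w\in(\Z_{\geq0})^n$ by Lemma~\ref{lem:Z}, including among the comparisons those between the degrees of homogeneous generators of the ideal of relations. With the notation above, we may also assume $\delta>\nabla$. The initial form of $\Phi$ is a relation, so $D\geq\delta$. Hence $\deg\Phi(\f)\geq D(1-\nabla/\delta)\geq\delta-\nabla$.
\end{pf}

\section{A property of polynomial automorphisms}\label{sect:auto}

We now apply Corollary~\ref{cor:gap} to tuples $\f=(f_1,\ldots,f_n)$ with $k[\f]=\kx$. The following theorem was proved in \cite[Theorem 4.3]{K07} when $p=0$ and $k(\f^{\w})$ has transcendence degree exactly $n-1$. See also Bonnet-V\'en\'ereau~\cite[Theorem 1.3]{BV}.

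\begin{thm}\label{thm:auto}
Let $k$ be any field, $\w\in(\Gamma_{\geq0})^n$, and $k[\f]=\kx$. If $f_1^{\w},\ldots,f_n^{\w}$ are algebraically dependent, then
$$\sum_{i=1}^n\deg f_i\geq\delta(\f)+\sum_{i=1}^nw_i-\max\{w_1,\ldots,w_n\}.$$
\end{thm}
\begin{pf}
Some $x_l$ lies outside $k[\f^{\w}]$. Write $x_l=\Phi(\f)$. Then $\deg\Phi(\f)<\deg^{\f}\Phi$, for otherwise $x_l=\Phi^{\w,\f}(\f^{\w})$. So $w_l\geq\delta(\f)-\nabla(\f)$ by Corollary~\ref{cor:gap}. Since the Jacobian of $\f$ is a nonzero constant, $\nabla(\f)=\sum_i\deg f_i-\sum_iw_i$.
\end{pf}

Equality holds for the total degree and $\f=(x_1+x_2^d,x_2,\ldots,x_n)$ with $d\geq2$.

The tuple of total degrees of the $f_i$ is called the {\it multidegree} of $\f$. Restrictions on it are known for tame automorphisms in three variables (see, e.g., \cite{Karas}). Whether every tuple is the multidegree of some automorphism, tame or wild, is a question recorded in \cite{Zyg}. The answer is negative for each $n\geq2$.

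\begin{cor}
Let $n\geq2$, and let ${\bf d}=(d_1,\ldots,d_n)$ be the multidegree of an automorphism over any field. Then there exist distinct $a,b\in(\Z_{\geq0})^n$ with
$$a\cdot{\bf d}=b\cdot{\bf d}\leq d_1+\cdots+d_n-n+1 .$$
In particular, the multidegrees have density zero among all $n$-tuples of positive integers, and $(7,8,10)$ is not a multidegree.
\end{cor}
\begin{pf}
Let $\w=(1,\ldots,1)$. If the $f_i^{\w}$ are algebraically independent, then each $x_l$ is a polynomial in those $f_i$ with $d_i=1$. Hence all $d_i$ equal $1$, and two unit vectors will do. Otherwise, take two monomials of a homogeneous relation of degree $\delta(\f)$, and use Theorem~\ref{thm:auto}.

If $\epsilon N\leq d_i\leq N$ for all $i$, then the entries of $a$ and $b$ are at most $n/\epsilon$. So ${\bf d}$ lies on one of finitely many hyperplanes independent of $N$, which gives the statement on density. For ${\bf d}=(7,8,10)$, the values $a\cdot{\bf d}\leq23$ are $0,7,8,10,14,15,16,17,18,20,21,22,23$, and each is taken only once.
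\end{pf}

\section{A conjecture of Nagata}\label{sect:nagata}

In this section, $n=3$, and $k$ is algebraically closed except in Corollary~\ref{cor:nagata}. A {\it system} is a triple $F=(f_1,f_2,f_3)$ with $k[F]=\kx$. It is {\it tame} if the corresponding automorphism is. For $\beta\in\R^3$, let $\deg_{F,\beta}$ be the degree on $\kx$ obtained by regarding $f_i$ as a variable of weight $\beta_i$, and put $|\beta|=\beta_1+\beta_2+\beta_3$. We say that $\deg_{F,\beta}$ {\it belongs to} $F$.

\begin{lem}\label{lem:belong}
Let $\nu=\deg_{F,\beta}$, and let $F'$ be a system. Then $\nu(f_1'f_2'f_3')\geq|\beta|$, and the following are equivalent: {\rm (1)} equality holds; {\rm (2)} the initial forms of the $f_i'$ are algebraically independent; {\rm (3)} $\nu$ belongs to $F'$.
\end{lem}
\begin{pf}
With $F$ as variables, the Jacobian of $F'$ is a nonzero constant, so $\nu(f_1'f_2'f_3')-|\beta|=\nabla(F')$. This gives the inequality and (1)$\Rightarrow$(2). Clearly (2)$\Rightarrow$(3). Exchanging $F$ and $F'$ in the inequality gives (3)$\Rightarrow$(1).
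\end{pf}

In particular, $|\nu|:=|\beta|$ depends only on $\nu$. Under (3), the initial forms of the $f_i'$ generate the graded ring, and so form a system. Their degrees are a permutation of the $\beta_i$, as one sees from (1) and a nonzero term of their Jacobian determinant.

Let $X_F$ be the triangle of all $\deg_{F,\beta}$ with $\beta_i\geq0$ and $|\beta|=1$, and let $X$ be the union of all $X_F$. The union over tame $F$ is the space introduced by Lamy-Przytycki~\cite{LP}. Two elements of $X$ are {\it adjacent} if they belong to a common system. A {\it chain} is a finite sequence whose consecutive terms are adjacent. For $h\in\kx\nz$, the function $\nu\mapsto\nu(h)$ is convex on each $X_F$. We show that its local minima are minima over all tame systems.

\begin{thm}\label{thm:local}
Let $h\in\kx\nz$ and $\nu_0\in X_{\x}$. Assume that $\nu(h)\geq\nu_0(h)$ for each $\nu\in X$ adjacent to $\nu_0$. Then
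$$\deg_{F,\beta}h\geq\nu_0(h)\,|\beta|$$
for each tame system $F$ and each $\beta\in(\R_{\geq0})^3$.
\end{thm}

\begin{cor}\label{cor:nagata}
Let $k$ be any field, and $h=x_2+(x_1x_3+x_2^2)x_3$. Then $\deg_{F,\beta}h\geq\frac23|\beta|$ for each tame system $F$ and each $\beta\in(\R_{\geq0})^3$. In particular, $h$ is not a member of any tame system, and the automorphism {\rm (\ref{eq:nagata})} is wild.
\end{cor}

For $p=0$, the fact that $h$ is not a member of a tame system is due to Umirbaev-Yu~\cite{UY}.

We prove Theorem~\ref{thm:local} by peak reduction, which requires a description of $X$ near a point. Fix $\nu=\deg_{F,\alpha}\in X$, and grade $\kx$ by giving $f_i$ the degree $\alpha_i$. Put $\mu=\nu(h)$, and let $H$ be the initial form of $h$. A {\it direction} at $\nu$ is a function $\xi=\deg_{Y,\beta}$, where $Y$ is a system with $y_i$ homogeneous of degree $\alpha_i$, and $\beta_i\geq0$ whenever $\alpha_i=0$. We set
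$$\varphi(\xi)=\xi(H)-\mu|\xi| .$$
For $\epsilon>0$, the function $\nu+\epsilon\xi:=\deg_{Y,\alpha+\epsilon\beta}$ depends only on $\xi$ and $\epsilon$, since it can be computed on homogeneous components. For small $\epsilon$, a positive multiple $\nu[\epsilon\xi]$ of it lies in $X$, and
\begin{equation}\label{eq:first}
(\nu+\epsilon\xi)(h)-\mu|\nu+\epsilon\xi|=\epsilon\varphi(\xi).
\end{equation}

Conversely, let $\nu'\in X$ be adjacent to $\nu$, say $\nu=\deg_{F',\alpha}$ and $\nu'=\deg_{F',\alpha+\beta}$. Let $Y$ be the system of initial forms of $F'$. We call $\xi=\deg_{Y,\beta}$ a {\it direction toward} $\nu'$. For small $\epsilon$, the initial form of $f_i'$ for $\deg_{Y,\alpha+\epsilon\beta}$ is still $y_i$. Hence
\begin{equation}\label{eq:toward}
\deg_{F',\alpha+\epsilon\beta}=\nu[\epsilon\xi]\in X_Y,\qquad\varphi(\xi)\leq\nu'(h)-\mu,
\end{equation}
where the inequality follows from (\ref{eq:first}) and convexity.

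We write $\xi\to\xi'$ if there are directions $\xi=\xi_0,\ldots,\xi_l=\xi'$ with $l\geq1$ such that consecutive ones belong to a common homogeneous system, and $\varphi(\xi_i)<0$ for $i<l$.

\begin{lem}\label{lem:conn}
Assume that $\mu\in\Q$. If $\varphi(\xi)<0$ and $\varphi(\xi')\leq0$, then $\xi\to\xi'$.
\end{lem}

This lemma is modeled on the connectedness theorem of Shokurov and Koll\'ar (see \cite[Theorem 5.48]{KM}) for the divisor $\mu^{-1}{\rm div}(H)$ on a weighted projective plane. We give a direct proof at the end of this section.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:local}.}
Fix $\mu\in\Q$. Divide $\{\nu\in X\mid\nu(h)<\mu\}$ into {\it classes}, two elements being in the same class if they are joined by a chain within this set. We say that $\nu$ {\it touches} a class $C$ if it is adjacent to an element of $C$. If $\nu(h)\leq\mu$, then $\nu$ touches at most one class. This is obvious if $\nu(h)<\mu$. If $\nu(h)=\mu$, apply Lemma~\ref{lem:conn} to directions toward two such elements. By (\ref{eq:first}) and (\ref{eq:toward}), the $\nu[\epsilon\xi_i]$ for small $\epsilon$ link these elements within one class.

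We claim the following.

\medskip
($\dag$) If $\nu$ and $\nu'$ are adjacent, $\nu(h)\leq\mu$, $\nu'(h)\leq\mu$, and $\nu$ touches $C$, then $\nu'$ touches $C$.

\medskip\noindent
Let $\nu^t=\deg_{F,\alpha+t\beta}$ for $0\leq t\leq1$ be a segment from $\nu$ to $\nu'$. If $\nu^t(h)<\mu$ for some $t$, then $\nu^t\in C$ by the uniqueness just proved, and we are done. Otherwise, $\nu^t(h)=\mu$ for all $t$. Apply Lemma~\ref{lem:conn} at $\nu$, with $\xi$ a direction toward an element of $C$ and $\xi'=\deg_{F,\beta}$. For small $t>0$, it shows that $\nu^t$ is adjacent to $\nu[t\xi_{l-1}]\in C$. Avoiding countably many values, choose such a $t$ so that every integer vector orthogonal to $\alpha+t\beta$ is orthogonal to both $\alpha$ and $\beta$. By (\ref{eq:toward}) at $\nu^t$, there is a system $Y$, homogeneous in the variables $F$ for the weight $\alpha+t\beta$, such that $X_Y$ meets $C$. By the choice of $t$, the system $Y$ is also homogeneous for $\alpha+\beta$. Hence $\nu'\in X_Y$, which proves ($\dag$).

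Next, for finite subsets $A\neq\emptyset$ and $B$ of $(\Z_{\geq0})^3$, put
$$m(A,B)=\min\Bigl\{\max_{a\in A}a\cdot\beta\ \Bigm|\ \beta\in(\R_{\geq0})^3,\ |\beta|=1,\ b\cdot\beta\leq1\ (b\in B)\Bigr\},$$
provided that such $\beta$ exist. These numbers form a subset ${\cal M}$ of $\Q$, which we show to be well-ordered. The conditions $a\cdot\beta<m(A,B)$ and $b\cdot\beta\leq1$ define convex subsets of a triangle with empty intersection. By Helly's theorem, at most three of them already have empty intersection. Adding zero vectors if necessary, we may thus take $A$ and $B$ to be triples, so that $(A,B)\in(\Z_{\geq0})^{18}$. Now $m(A,B)$ is nondecreasing in each entry. By Dickson's lemma, ${\cal M}$ contains no infinite strictly decreasing sequence.

By Lemma~\ref{lem:belong}, $X_F\cap X_{F'}$ is defined in $X_F$ by $\nu(f_1'f_2'f_3')\leq1$. If it is nonempty, then $\nu(h)$ has a minimum on it, and this minimum lies in ${\cal M}$. Also $\nu_0(h)\in{\cal M}$, being the minimum on $X_{\x}$.

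Suppose that $\nu(h)<\nu_0(h)$ for some $\nu\in X_F$ with $F$ tame. If two systems differ in only one member, then their triangles share the vertex where that member has weight one. Hence there is a chain from $\nu$ to $\nu_0$. Call the maximum of the values at $h$ the {\it height} of the chain. Each inner term lies in the intersection of two triangles containing its neighbors, and may be replaced by a minimum point of that intersection. This does not raise the height, and puts it in ${\cal M}$. So there is a chain of least height $\mu\in{\cal M}$. By ($\dag$), $\nu_0$ touches the class of $\nu$. If $\mu=\nu_0(h)$, this contradicts the assumption on $\nu_0$. If $\mu>\nu_0(h)$, it gives a chain of smaller height, again a contradiction.
\qed

\medskip
\noindent{\it Proof of Corollary~\ref{cor:nagata}.}
We may assume that $k$ is algebraically closed. Let $\nu_0=\deg_{\x,\alpha}$ with $\alpha=(2/3,1/3,0)$. Then $\mu=2/3$ and $H=x_1x_3^2+x_2^2x_3$. Up to scalar multiples, a homogeneous system has the form $Y=(x_1+ax_2^2,x_2,x_3+c)$ with $a\in k[x_3]$ and $c\in k$. We have $H=x_3^2y_1+x_3(1-ax_3)y_2^2$. Since $\beta_3\geq0$, each direction $\xi=\deg_{Y,\beta}$ satisfies
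$$\xi(H)\geq\max\{\beta_1+2\beta_3,\,2\beta_2+\beta_3\}\geq\tfrac23(\beta_1+2\beta_3)+\tfrac13(2\beta_2+\beta_3)\geq\tfrac23|\beta| .$$
By (\ref{eq:toward}), Theorem~\ref{thm:local} applies to $\nu_0$ and gives the inequality. If $h$ were a member of a tame system, we could give it weight $0$ and the other two members weight $1$, which violates the inequality.
\qed

\medskip
It remains to prove Lemma~\ref{lem:conn}. We may assume that $F=\x$ and $\alpha_1\leq\alpha_2\leq\alpha_3$, and we write $\deg$ for the $\alpha$-degree. If $\mu=0$, then $\varphi\geq0$ and there is nothing to prove. Replacing $H$ by a power, we may assume that $\mu=\deg H$ is a positive integer. Write $\xi=\deg_{Y,\beta}$ and $\xi'=\deg_{Y',\beta'}$. We are free to multiply $\beta$ or $\beta'$ by a positive number, to add a multiple of $\alpha$ to either, to perturb $\beta$ slightly, and to multiply members of $Y$ or $Y'$ by nonzero scalars.

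The first step is a convexity argument of the kind used by Kempf~\cite{Kempf}.

\medskip
(L) If $\alpha_1>0$, and $y_1^m,y_2,y_3$ and $(y_1')^m,y_2',y_3'$ span the same vector space $W$, where $m=1$ or $y_1=y_1'$, then $\xi\to\xi'$.

\medskip\noindent
Two filtrations of a finite-dimensional vector space have a common adapted basis. Applying this to each graded piece of $W$, we get a homogeneous basis $Z$ of $W$ such that $\xi$ and $\xi'$ restrict to weighted degrees on $k[W]=k[Z]$, with weights $\gamma$ and $\gamma'$ say. If $m=1$, we are done. Otherwise, let $\eta_t$ be the degree on $k[Z]$ with weight $\gamma_t=(1-t)\gamma+t\gamma'$. Divide $[0,1]$ into finitely many closed intervals on each of which the entries of $\gamma_t$ keep a fixed weak order. On one interval, exchange $y_1^m$ for the member of $Z$ of greatest weight occurring in it. The new basis $y_1^m,z_i,z_j$ is still adapted to $\eta_t$, so $\eta_t$ extends to a direction $\xi_t$ belonging to $(y_1,z_i,z_j)$.

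For $u\in\kx$, let $N(u)=\prod_\zeta u(\zeta y_1,y_2,y_3)\in k[W]$, where $\zeta$ runs through the roots of $\zeta^m=1$ with multiplicity. These substitutions fix $W$ pointwise, so $\xi_t(u)=\eta_t(N(u))/m$. The same formula holds for $\xi$ and $\xi'$ with $t=0$ and $t=1$. Thus $\xi_t$ is independent of the choices, $\xi_0=\xi$, and $\xi_1=\xi'$. Moreover,
$$\varphi(\xi_t)=\frac1m\eta_t(N(H))-\mu|\gamma_t|+\mu\Bigl(1-\frac1m\Bigr)\eta_t(y_1^m)$$
is convex in $t$, and hence negative for $t<1$. This proves (L).

We now distinguish three cases, which exhaust all $\alpha$.

\medskip
\noindent{\bf Case 1:} $\alpha_3<\alpha_1+\alpha_2$.

Here $\alpha_1>0$, and a monomial of degree at most $\alpha_3$ is a variable or a power of $x_1$. Since $\alpha_3-\alpha_2<\alpha_1$, at most one power $x_1^m$ with $m\geq2$ has degree $\alpha_2$ or $\alpha_3$. If there is none, then (L) applies with $m=1$. If there is one, then $\alpha_1<\alpha_2$, and (L) applies with $y_1=y_1'=x_1$.

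\medskip
\noindent{\bf Case 2:} $\alpha_3\geq\alpha_1+\alpha_2$ and $0<\alpha_2<\alpha_3$.

Put $A=k[x_1,x_2]$. Then $A=k[y_1,y_2]=k[y_1',y_2']$, and we may write $y_3'=y_3-P$ with $P\in A$. Since $\alpha_3\geq1/2$, the degree $d$ of $H$ in $y_3$ satisfies $d\leq2\mu$.

Suppose for a moment that $\xi(P)>\beta_3$. Let $\eta$ be the direction belonging to $Y$ with weight $(\beta_1,\beta_2,\xi(P))$. It also belongs to $(y_1,y_2,y_3')$. The $\eta$-initial forms of $y_3$ and $y_3'$ are distinct. Let $m$ and $m'$ be their multiplicities in the $\eta$-initial form of $H$. This form contains a monomial whose exponent of $y_3$ is $m$, so
\begin{equation}\label{eq:slope}
m+m'\leq2\mu,\qquad\varphi(\xi)\geq\varphi(\eta)+(\xi(P)-\beta_3)(\mu-m).
\end{equation}
We deduce that $\xi\to\xi'$ in the following two situations.

(a) {\it $\xi$ and $\xi'$ agree on $A$.} We may take $y_i'=y_i$ for $i=1,2$. If $\xi(P)\leq\max\{\beta_3,\beta_3'\}$, then $\xi$ and $\xi'$ belong to a common system. Otherwise, (\ref{eq:slope}) and its analogue for $\xi'$ both hold. If $m\leq\mu$, then $\varphi(\eta)\leq\varphi(\xi)<0$. If $m>\mu$, then $m'<\mu$, and $\varphi(\eta)<\varphi(\xi')\leq0$. In either case, $\xi\to\eta\to\xi'$.

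(b) {\it $\beta_1'=\beta_2'=0$.} Again we may take $y_i'=y_i$ for $i=1,2$. If $\beta_3'\geq0$ or $\xi(P)\leq\beta_3$, there is a common system. Otherwise, $\varphi(\xi')\leq0$ means that $(y_3')^\mu$ divides $H$. Then $m'\geq\mu\geq m$, and $\xi\to\eta\to\xi'$ by (\ref{eq:slope}).

If $\alpha_1=0$, we can arrange that $(\beta_1,\beta_2)=(1,0)$ and that $(\beta_1',\beta_2')$ is $(1,0)$ or $(0,0)$. So (a) or (b) applies.

Assume that $\alpha_1>0$. By (a), (b) and our normalizations, we may assume that the valuations $v=-\xi$ and $v'=-\xi'$ restrict on $A$ to $\ord_b$ and $\ord_{b'}$, where $b\in\{y_1,y_2\}$ and $b'\in\{y_1',y_2'\}$ are coprime. With $r=v(y_3)$ and $r'=v'(y_3')$, the hypotheses become
\begin{equation}\label{eq:v}
v(H)>\mu(1+r),\qquad v'(H)\geq\mu(1+r').
\end{equation}
We note that
\begin{equation}\label{eq:coprime}
\deg a+\deg a'\geq\alpha_1+\alpha_2
\end{equation}
for coprime nonconstant homogeneous $a,a'\in A$, since one of them involves $x_2$.

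If $r\leq0$, then $v(P)\geq r$, and we may replace $y_3$ by $y_3'$ in $Y$. Then (L) applies, because the homogeneous changes of variables in $A$ are linear, or of the form $x_2\mapsto x_2+cx_1^j$ up to scalars. The case $r'\leq0$ is similar. If $d<\mu$, then the direction with weight $(0,0,1)$ has $\varphi<0$ and belongs to both $Y$ and $Y'$. So we assume $r,r'>0$ and $d\geq\mu$. Let $K$ be the field of fractions of $A$, and write
$$H=H_d\prod_{i=1}^d(y_3-\theta_i),\qquad H_d\in A,\quad\theta_i\in\overline K .$$
For a real valuation $o$ of $\overline K$, $c\in K$ and $\rho\in\R$, the Gauss extension of $o$ which gives $y_3-c$ the value $\rho$ takes on $H$ the value
\begin{equation}\label{eq:gauss}
o_{c,\rho}(H)=o(H_d)+\sum_{i=1}^de_i,\qquad e_i=\min\{o(\theta_i-c),\rho\}.
\end{equation}

{\it Suppose first that some root $\theta\in K$ has multiplicity $m>\mu$.} If $\theta\in A$, then the direction giving weight $-1$ to $y_3-\theta$ and weight $0$ to $x_1,x_2$ has $\varphi<0$. It shares a system with each of the two directions which agree on $A$ with $\xi$ and $\xi'$, respectively, and give $y_3-\theta$ a very negative weight. These two also have $\varphi<0$, so $\xi\to\xi'$ by (a).

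Otherwise, $\theta=B/C$ with $B,C\in A$ coprime and $C$ nonconstant. Then $H=R^mG$, where $R=Cy_3-B$ and $G$ are homogeneous. If $r>\max\{\ord_b\theta,0\}$, then lowering $r$ to this value strictly increases $v(H)-\mu r$, by (\ref{eq:gauss}) and $d-m<\mu$. The same holds for $r'$ and $\theta-P$. As the cases $r\leq0$ and $r'\leq0$ are settled, we may assume
$$0<r\leq\ord_b\theta,\qquad0<r'\leq\ord_{b'}(\theta-P).$$
Then $C$ is prime to $bb'$, $v(R)=r$ and $v'(R)=r'$. Since $B$ and $B-CP$ are nonzero, both $r\deg b$ and $r'\deg b'$ are at most $\deg R$. By (\ref{eq:v}), the nonzero element $U=C^{d-m}G(\theta)$ of $A$ satisfies
$$\ord_bU\geq v(G)>\mu-(m-\mu)r,\qquad\ord_{b'}U\geq v'(G)\geq\mu-(m-\mu)r' .$$
Hence $\deg U>\mu(\deg b+\deg b')-2(m-\mu)\deg R$. On the other hand, $\deg R\leq\mu/m<1$ gives $\deg C<\alpha_1+\alpha_2\leq\alpha_3$, so
$$\deg U=\deg G+(d-m)\deg C\leq2\deg G=2\mu-2m\deg R .$$
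Combining the two bounds, we get
$$\deg b+\deg b'<2(1-\deg R)=2(\alpha_1+\alpha_2-\deg C).$$
This contradicts (\ref{eq:coprime}) for the pairs $b,C$ and $b',C$.

{\it Suppose next that no root in $K$ has multiplicity greater than $\mu$.} We derive a contradiction. Put $\sigma=\deg b+\deg b'-\alpha_1-\alpha_2\geq0$. Number the roots so that equal ones are consecutive. The pairs $\{i,i+\mu\}$ for $1\leq i\leq d-\mu$ are disjoint, since $d\leq2\mu$. If $\theta_i\neq\theta_{i+\mu}$, we put $u_i=\theta_i-\theta_{i+\mu}$.

If $\theta_i=\theta_{i+\mu}$, we call $i$ {\it exceptional}. In that case, $\theta=\theta_i$ is the unique root of multiplicity greater than $\mu$. So it is purely inseparable over $K$, and $p>0$. Let $q>1$ be the least power of $p$ with $\theta^q\in K$. Then $\theta^q\notin K^p$. There is a derivation $\partial$ of $A$ which preserves the ideals $bA$ and $b'A$, raises degrees by at most $2\sigma$, and satisfies $\partial(\theta^q)\neq0$. Indeed, if $A=k[b,b']$, one of $b\,\partial/\partial b$ and $b'\,\partial/\partial b'$ will do. If not, then $\deg b=\deg b'=\alpha_2=j\alpha_1$ for an integer $j\geq2$, so $\alpha_2\leq2\sigma$. Then one of the $K$-linearly independent derivations
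$$x_1\frac{\partial}{\partial x_1}+jx_2\frac{\partial}{\partial x_2},\qquad bb'\frac{\partial}{\partial x_2}$$
will do. For exceptional $i$, we put $u_i=(\partial(\theta^q))^{1/q}$.

Let $u=H_d\prod_{i=1}^{d-\mu}u_i\neq0$. In the notation of (\ref{eq:gauss}), consider the inequalities
\begin{equation}\label{eq:pair}
o(u_i)\geq e_i+e_{i+\mu}-\rho .
\end{equation}
If they hold for all $i$, then $o(u)\geq o_{c,\rho}(H)-\mu\rho$, because $e_i\leq\rho$ for each of the $2\mu-d$ unpaired indices. They always hold when $i$ is not exceptional. We take for $(o,c,\rho)$ each of
$$(\ord_b,0,r),\qquad(\ord_{b'},P,r'),\qquad(\ord_\pi,0,0),\qquad(-\deg,0,-\alpha_3),$$
where $\pi$ is any prime element of $A$, and the valuations are extended to $\overline K$ in any way. Let $i$ be exceptional. For the first two triples, $\partial(\theta^q)=\partial((\theta-c)^q)$ gives $o(u_i)\geq o(\theta-c)$, which implies (\ref{eq:pair}). For the third, the quotient rule gives $o(u_i)\geq2\min\{o(\theta),0\}$, which is (\ref{eq:pair}). For the fourth, $o(u_i)\geq o(\theta)-2\sigma/q$, so (\ref{eq:pair}) fails by at most $\sigma$. There are at most $\mu$ exceptional indices. Using (\ref{eq:v}), we conclude that
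$$\ord_bu>\mu,\qquad\ord_{b'}u\geq\mu,\qquad\ord_\pi u\geq0,$$
$$\deg u\leq\mu-\mu\alpha_3+\mu\sigma=\mu(\deg b+\deg b')$$
for all extensions of these valuations. Let $l=[K(u):K]$. The norm of $u$ is then a nonzero element of $A$ which is divisible by $b^{l\mu+1}(b')^{l\mu}$ and has degree at most $l\mu(\deg b+\deg b')$. This is impossible.

\medskip
\noindent{\bf Case 3:} $\alpha=(0,1/2,1/2)$ or $\alpha=(0,0,1)$.

For the first weight, put $t=x_1$. Every direction belongs to a system $(t,z,\tilde z)$, where $z,\tilde z$ is a basis of the module $k[t]x_2+k[t]x_3$. We call a direction $\eta$ {\it normalized} if $\eta(t)=1$ and $|\eta|=1$. For the second weight, put $t=x_3$. Every direction belongs to a system $(t,z,\tilde z)$ with $k[z,\tilde z]=k[x_1,x_2]$. We call $\eta$ {\it normalized} if $\eta(t)=0$ and $|\eta|=1$. In both cases, the normalized directions belonging to one system form a closed interval parametrized by $\eta(z)$, and $\varphi(\eta)=\eta(H)-\mu$ is convex on it. We may assume that $\xi$ is normalized.

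We may assume the same of $\xi'$. Indeed, a multiple of $\deg$ belongs to every homogeneous system. Apart from this, the only case where $\xi'$ cannot be normalized is, up to the allowed changes and the order of $y_2',y_3'$, that of $\alpha=(0,1/2,1/2)$ and $\beta'=(0,-1,1)$. Then $\varphi(\xi')\leq0$ means $H=(y_2')^\mu G$, where $G$ is a form of degree $\mu$ in $y_2,y_3$ over $k[t]$. Write $y_2'=ay_2+by_3$ with $a,b\in k[t]$. The coefficient $c\in k[t]$ of $(y_2'y_3')^\mu$ in $H$ is a scalar multiple of $G(b,-a)$. Since $\beta_2+\beta_3=0$, we have $\deg_tb\leq\xi(y_2')+\beta_2$ and $\deg_ta\leq\xi(y_2')+\beta_3$. Hence
$$\deg_tc\leq\xi(G)+\mu\xi(y_2')=\xi(H)<\mu .$$
For large $T$, the normalized direction $\deg_{Y',(1,-T,T)}$ therefore has $\varphi<0$, and we may replace $\xi'$ by it.

By the Euclidean algorithm for the first weight, and by the tameness of automorphisms of $k[x_1,x_2]$ \cite{Jung,Kulk} for the second, any two systems $(t,z,\tilde z)$ are linked by steps which change only one of $z,\tilde z$. The two intervals in such a step meet, as one sees by giving the changed member a sufficiently large weight. So $\xi$ and $\xi'$ are joined by a path consisting of finitely many segments of such intervals. Assume $\xi\neq\xi'$, and choose a path with the fewest segments. Keeping its systems fixed, choose the break points so that the total length is least. This is possible, since the intersections of the intervals are closed by Lemma~\ref{lem:belong}. It suffices to show that $\varphi$ is convex along this path, for then it is negative before the endpoint.

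Let $\eta$ be a break point. Let $(t,z,\tilde z)$ and $(t,z',\tilde z')$ be the systems of the two segments leaving $\eta$, named so that the weights of $z$ and $z'$ decrease along them. A bar will denote the initial form in the graded ring of $\eta$, which we identify with $k[t,z,\tilde z]$. Let $s$ be the degree on this ring with weight $(0,-1,1)$. The slope of $\varphi$ at $\eta$ along the first segment is $s(\overline H)$.

Suppose that $\overline{z'}$ is proportional to $z$. Then $\overline{\tilde z'}\in k^{\times}\tilde z+k[t,z]$. Hence, just after $\eta$ on the first segment, the initial forms of $t,z',\tilde z'$ are proportional to $t,z,\tilde z$. By Lemma~\ref{lem:belong}, the two segments then share an initial portion. This contradicts the minimality of the length.

Thus $z$ and $\overline{z'}$ are coprime. Let $m$ and $m'$ be their multiplicities in $\overline H$. Each irreducible factor $u$ of $\overline H$ is homogeneous for both $\alpha$ and $\eta$. We claim that $s(u)\geq1$ unless $u$ is proportional to $t$ or $z$. If $z$ does not divide $u$ and $s(u)<1$, then the monomials of $u$ free of $z$ are powers of $t$, and one of them occurs. For the first weight, homogeneity forces $u$ to be proportional to $t$. For the second, either $u$ is proportional to $t$, or $u\in k[z,\tilde z]$ has a constant term. In the latter case $\eta(z)>0$ forces $u\in k[\tilde z]$, contrary to $s(u)<1$. This proves the claim.

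Since $s(t)=0$ and $s(z)=-1$, we get $s(\overline H)\geq m'-m$. By symmetry, the slope along the second segment is at least $m-m'$. The sum of the two outgoing slopes is nonnegative, so $\varphi$ is convex at $\eta$. This completes the proof of Lemma~\ref{lem:conn}.

\end{document}
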